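\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\Fb}{\overline{\mathbb{F}}_{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\dlog}{\operatorname{dlog}}

\title{Linear Relations and Non-vanishing for Cyclotomic $p$-adic Multi-Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a prime $p$. We show that all rational linear relations of bounded length and weight between cyclotomic $p$-adic multi-zeta values, of any depth and any level prime to $p$, follow from motivic relations and from the relations of a single level. We also prove that a value of given weight is non-zero as soon as its roots of unity have large order, and that in depth two only finitely many values of each weight vanish. The proofs let the roots of unity vary and read the crystalline frobenius as a difference equation with rigid analytic coefficients.
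\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, let $\mu$ be the group of roots of unity of order prime to $p$ in $\overline{\Q}_p$, and put $K:=\Q_p(\mu)$. For a level $M$, always taken prime to $p$, the unipotent fundamental groupoid of $\Gm\setminus\mu_M$ is mixed Tate over $\Z[\mu_M,1/M]$ \cite{DG}. It has a period for each word
$$
u=a_10^{s_1-1}\cdots a_d0^{s_d-1},\qquad a_i\in\mu_M ,
$$
of weight $|u|:=\sum s_i$ and depth $d$. The complex period is the (regularized) sum
$$
(-1)^d\sum_{0<n_1<\cdots<n_d}\frac{(a_2/a_1)^{n_1}\cdots(a_d/a_{d-1})^{n_{d-1}}(1/a_d)^{n_d}}{n_1^{s_1}\cdots n_d^{s_d}} .
$$
The crystalline period is a Coleman iterated integral $I(u)\in K$, called a cyclotomic $p$-adic multi-zeta value \cite{Fu,Ya}. An equivalent family of numbers is given by the matrix of frobenius. \"Unver computed that family in depth two \cite{U1} and then in all depths \cite{U2}, with a view to non-vanishing theorems; see also \cite{J1}.

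Each $I(u)$ is the image of a motivic value $I^{\m}(u)$ under a ring homomorphism $\per$. The $p$-adic period conjecture \cite{Ya} predicts that $\per$ is injective. Little is known. In depth one there are Diophantine results such as \cite{Ca,Sp}, but even the non-vanishing of $\zeta_p(3)$ is open for general $p$. In higher depth, the closest earlier work that we know is that of Jarossay \cite{J2}. He shows that certain infinite families of values, of unbounded weight, contain a non-zero member.

We fix the weight and let the level vary. The main result, Theorem \ref{main}, says that for all $w$ and $m$ there is a level $M_0$ with the following property. If
$$
\sum_{i=1}^m c_iI(u_i)=0,\qquad c_i\in\Q,\quad |u_i|\le w,
$$
for words $u_i$ of arbitrary levels, then $\sum c_iI^{\m}(u_i)$ lies in the ideal generated by the kernel of $\per$ in level $M_0$. Thus the period conjecture in this one level implies it, for relations of this size, in every level. By the shuffle product this covers polynomial relations too.

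The method also decides the non-vanishing of individual values, with no hypothesis on level $M_0$. In bounded weight we prove the following.
\begin{enumerate}
\item If all the $a_i$ have large order, then $I(u)\ne0$. In depth at most two, only finitely many $I(u)$ vanish (Theorem \ref{nonvanishing}).
\item If $t_1,\dots,t_n\in\mu$ satisfy no multiplicative relation with small exponents, then $1$ and the $I(u)$ with $a_i\in\{t_1,\dots,t_n\}$ are linearly independent over $\Q_p$ (Theorem \ref{independence}).
\item If the level is supported on a fixed finite set of primes, then the non-zero values have bounded valuation (Theorem \ref{valuations}).
\end{enumerate}
The main result and (1) also hold for the numbers computed in \cite{U1,U2} (Corollary \ref{frobenius}). Our arguments use the Galois action on $K$ and no Diophantine approximation. They give no bound for $M_0$, and they do not settle the period conjecture in any given level.

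The paper is organized as follows. In \S2 we treat the letters as coordinates on a configuration space and recall the differential and frobenius equations there. In \S3 we show that the torsion zeros of a rigid analytic function lie on finitely many cosets. In \S4 we deduce that the relations at a torsion point are those holding generically on one of finitely many cosets. In \S5 we turn such a relation into a formal identity by restricting to a curve. In \S6 we compute the leading terms in these identities, and in \S7 we prove the theorems.

\section{The fundamental equations}

\subsection{Motivic and $p$-adic values}
Let $U_M$ be the unipotent radical of the tannakian group of mixed Tate motives over $\Z[\mu_M,1/M]$, for the canonical fiber functor. Put $U:=\varprojlim U_M$, $A_M:=\mathcal{O}(U_M)$ and $A:=\bigcup A_M$.

Remove from the affine line a finite subset of $\{0\}\cup\mu$ containing $0$ and $1$. The de Rham space of paths between the standard tangential basepoints at $0$ and $1$ has the words in this subset as a topological basis. The empty word $\emptyset$ is the canonical path, and $|u|$ is the length of $u$. We define $I^{\m}(u)\in A$ as the function sending $h\in U$ to the coefficient of $u$ in $h\cdot\emptyset$. The values with letters in $\{0\}\cup\mu_M$ span a graded Hopf subalgebra $\cH_M\subseteq A_M$. It contains the motivic iterated integrals between any two points of $\{0\}\cup\mu_M$ \cite{DG,G2}. Put $\cH:=\bigcup\cH_M$.

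The crystalline realization gives a point $\pi\in U(K)$ \cite{Ya,CU}, and $\per$ is evaluation at $\pi$. For $u=a_1\cdots a_k$, the number $I(u):=\per I^{\m}(u)$ is the regularized Coleman integral from $0$ to $1$ of the forms $dx/(x-a_i)$, with $a_1$ innermost. We write $\sigma$ for the frobenius of $K$. For a power $q$ of $p$, we write $\sigma_q$ for the corresponding power of $\sigma$, $K_q$ for its fixed field, and $O_q$ for the ring of integers of $K_q$.

\subsection{The differential equation}
Fix $n\geq0$ and let
$$
X:=\{t\in\Gm^n : t_i\ne1,\ t_i\ne t_j\text{ for } i\neq j\},\qquad X(\mu):=X\cap\mu^n .
$$
Let $V$ be the space of formal series of words in the symbols $0,1,t_1,\dots,t_n$. A finite linear combination $c$ of words defines a linear form $\langle c,\cdot\rangle$ on $V$. For $t\in X(\mu)$ put
$$
Y^{\m}(t):=\sum_u I^{\m}(u(t))\,u,\qquad Y(t):=\per Y^{\m}(t).
$$
The complex regularized integrals $y_u$, along any path from $0$ to $1$, satisfy Goncharov's equation \cite[\S2]{G1}:
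\begin{equation}\label{goncharov}
dy_{a_1\cdots a_k}=\sum_{i=1}^k y_{a_1\cdots\widehat{a_i}\cdots a_k}\big(\dlog(a_{i+1}-a_i)-\dlog(a_{i-1}-a_i)\big),
\end{equation}
where $a_0=0$, $a_{k+1}=1$ and $\dlog0=0$.

Let $\cU=\prod_k\cU_k$ be the completed enveloping algebra of the de Rham fundamental group of $X$. It is generated by $\cU_1=H^1_{dR}(X)^\vee$. The forms $\dlog(a-b)$, for symbols $a\ne b$, span $H^1_{dR}(X)$, and we let $\omega\in\cU_1\otimes\Omega^1(X)$ be the tautological logarithmic form. Then (\ref{goncharov}) reads $dy=\rho(\omega)y$ for a graded representation $\rho$ of $\cU$ on $V$. Linear forms on $\cU$ are always taken in the graded dual $\cU^\vee$. Tensor products with $\cU$ and $V$ are completed.

Fix $\eta\in X(\mu)$. The variety $X$ has a mixed Tate motivic fundamental groupoid \cite[\S\S3--4]{DG}. The motivic Galois action on the canonical path from $\eta$ to $t\in X(\mu)$ gives a group-like series $P^{\m}(t)$ in $\cU$. Let $P(t)\in\cU\otimes K$ be the frobenius-invariant path from $\eta$ to $t$ \cite{Be}. Both are functorial and compatible with the composition of paths.

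\begin{lemma}\label{transport}
We have $P^{\m}(t)\in\cU\otimes\cH$, $\per P^{\m}(t)=P(t)$, and
$$
Y^{\m}(t)=\rho(P^{\m}(t))\,Y^{\m}(\eta).
$$
\end{lemma}

\begin{proof}
We can pass from $\eta$ to $t$ within $X(\mu)$ by changing one coordinate at a time. Each step is a path between elements of $\mu$ on $\Gm$ minus a finite subset of $\mu$. This gives the first two assertions.

For every complex embedding, the path spaces $V_t$ form a good unipotent variation of mixed Hodge structures, with connection (\ref{goncharov}) \cite{G1}. By \cite{HZ}, parallel transport in such a variation is a morphism of mixed Hodge structures from the tensor product of the path space of $X$ with $V_\eta$ to $V_t$. Its de Rham realization is $\rho$. The Hodge realization of mixed Tate motives over a number field is fully faithful \cite[2.14]{DG}, so this morphism commutes with $U$. Applying it to the canonical paths gives the formula.
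\end{proof}

\subsection{The frobenius equation}
Choose a power $q>1$ of $p$ with $\eta^q=\eta$. The map $\varphi(t):=t^q$ lifts frobenius on the affinoid where $|a-b|=1$ for all symbols $a\ne b$. This affinoid contains $X(\mu)$. The connection $d-\omega$ on $\cU$, with the vector $1$ at $\eta$, is the universal pointed pro-unipotent isocrystal \cite[\S\S11--12]{De}, \cite{Be}. Hence there is a unique horizontal operator $G$ from it to its pullback by $\varphi$ with $G(\eta)1=1$. The entries of $G$ are rigid analytic functions over $K_q$, and
\begin{equation}\label{horizontal}
dG=(\varphi^*\omega)\,G-G\,\omega .
\end{equation}
Here elements of $\cU$ act by left multiplication. This is the several-variable form of the equation solved in \cite{U1}.

Since $\varphi$ acts by $q$ on $H^1$, the operator $G$ preserves each $\cU_{\geq k}$ and acts by $q^k$ on $\cU_{\ge k}/\cU_{\ge k+1}$. Functoriality and Galois equivariance of frobenius-invariant paths give
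\begin{equation}\label{difference}
\sigma_qP(t)=P(t^q)=G(t)P(t),\qquad t\in X(\mu).
\end{equation}
Galois equivariance also gives $Y(\eta)\in V\otimes K_q$.

\medskip
{\bf Notation.} A \emph{coset} is the translate of a subtorus by a point with coordinates in $\mu$. A subset of a coset $C$ is \emph{thin} if it lies in finitely many cosets properly contained in $C$. For $C\subseteq\Gm^n$ we put $C^\circ:=C\cap X(\mu)$.

\section{Rigid analytic functions on a torus}

Let $\delta\in O_q[z_1^{\pm1},\dots,z_d^{\pm1}]$ be a product of binomials $1-\alpha z^e$, with $\alpha\in\mu_{q-1}$ and $0\neq e\in\Z^d$. Let $R^\circ$ be the $p$-adic completion of $O_q[z^{\pm1},1/\delta]$, and $R:=R^\circ[1/p]$. This is a regular affinoid domain, with the $K_q$-linear endomorphism $\varphi:z\mapsto z^q$. By a \emph{point} we mean $z\in\mu^d$ with $\delta(z)\ne0$. At a point, $(\varphi f)(z)=\sigma_q(f(z))$. The points correspond bijectively to the $\Fb$-points of $\{\delta\ne0\}$, so they are Zariski dense.

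\subsection{Invariants of $\varphi$}

\begin{lemma}\label{echelon}
Let $\varphi$ be an endomorphism of a field $\cK$. A subspace $\Lambda\subseteq\cK^N$ with $\varphi(\Lambda)\subseteq\Lambda$ has a basis of vectors fixed by $\varphi$.
\end{lemma}

\begin{proof}
Take the reduced echelon basis. A basis vector and its image lie in $\Lambda$ and have the same pivot coordinates, so they are equal.
\end{proof}

\begin{lemma}\label{constants}
Let $J\subset R$ be a prime ideal which is the ideal of a set of points. Then $\varphi$ acts on the fraction field of $R/J$, with fixed field $K_q$.
\end{lemma}

\begin{proof}
The functions $f$ and $\varphi f$ vanish at the same points, so $\varphi^{-1}(J)=J$. Let $h$ be fixed, and choose a point $z$ of the set at which $h$ is regular. Then $h(z)\in K_q$, so we may assume that $h$ lies in the maximal ideal $\mathfrak{n}$ of the local ring at $z$. Let $f:=[K_q(z):K_q]$. Then $\varphi^f$ is the identity on the residue field and acts on $\mathfrak{n}^j/\mathfrak{n}^{j+1}$ by $q^{fj}$. Hence $h\in\bigcap_j\mathfrak{n}^j=0$.
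\end{proof}

\subsection{Zeros at roots of unity}
The use of a lift of frobenius in questions of Manin--Mumford type is classical; see \cite{PR}, and \cite{Do} for arguments with $p$-adic integrals. Statements close to the next one are proved by Serban \cite{Se}. We include a proof for the ring we need. Its last step is modelled on Chai's rigidity theorem \cite{Ch}.

\begin{proposition}\label{thin}
The points at which a non-zero $r\in R$ vanishes form a thin set.
\end{proposition}

\begin{proof}
Replacing each factor $1-\alpha z^e$ of $\delta$ by $1-z^{(q-1)e}$ removes only a thin set of points. After taking the norm of $r$ we may therefore assume that $q=p$. The ideal of the set of zeros has finitely many minimal primes, and each is the ideal of the zeros lying on it. Let $J$ be one of them, $\cK$ the fraction field of $R/J$, and $k:=\dim R/J<d$. It suffices to show that the points on $J$ form a thin set.

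Put $\theta_i:=z_i\partial/\partial z_i$. Let $\Lambda\subseteq\cK^d$ be spanned by the vectors $(\theta_1f,\dots,\theta_df)$ with $f\in J$. Since $JR_J$ is generated by $d-k$ elements, $\dim\Lambda\le d-k$. Since $\theta_i\varphi=p\varphi\theta_i$, we have $\varphi(\Lambda)\subseteq\Lambda$. By Lemmas \ref{echelon} and \ref{constants}, $\Lambda$ has a basis in $\Q_p^d$. So there are linearly independent $v_1,\dots,v_k\in\Z_p^d$ such that the derivations $D_j:=\sum_iv_{ji}\theta_i$ preserve $J$.

The substitution $z_i\mapsto z_i\prod_j(1+s_j)^{v_{ji}}$ defines a homomorphism
$$
R^\circ\to R^\circ[[s_1,\dots,s_k]],\qquad f\mapsto\sum_{m}\Big(\prod_j\binom{D_j}{m_j}\Big)f\cdot s^m .
$$
It maps $J^\circ:=J\cap R^\circ$ into $J^\circ[[s]]$. Let $Z$ be the zero locus of $J^\circ$ over $\Fb$. It is the special fiber of a flat model of $R/J$, so it has dimension $k$. Let $T$ be the subtorus defined by the characters $e\in\Z^d$ orthogonal to all the $v_j$. Then $\dim T\ge k$.

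For $y\in Z$, the reduction of any $f\in J^\circ$ vanishes at the $\Fb[[s]]$-valued point $y\prod_j(1+s_j)^{v_j}$. Distinct characters of $T$ give series $\prod_j(1+s_j)^{\beta_j}$ with distinct exponents $\beta\in\Z_p^k$. Such series are linearly independent over $\Fb$: modulo the $s_j^{p^N}$, for large $N$, they are distinct group elements in $\Fb[(\Z/p^N)^k]$. After clearing the denominator of $f$ we conclude that $f$ vanishes on $yT\cap\{\delta\ne0\}$.

This set is therefore contained in $Z$. By dimension it is an irreducible component of $Z$, and $\dim T=k<d$. So $Z$ lies in finitely many translates of $T$. Since reduction is an isomorphism $\mu\to\Fb^\times$, the proposition follows.
\end{proof}

Let $\cG$ be the ring of $K$-valued functions on the points, two functions being identified if they agree outside a thin set. By the proposition, $\cG$ contains the fraction field of $R$. The action of $\sigma_q$ on values extends $\varphi$ to $\cG$.

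\section{Relations at the general point of a coset}

\subsection{Solutions of the frobenius equation}
Let $\cK$ be a field containing $K_q$, with a $K_q$-linear endomorphism $\varphi$. Let $G$ be an operator on $\cU\otimes\cK$ which preserves the $\cU_{\ge k}$ and acts by $q^k$ on the $k$-th graded piece. Call a non-zero $\cK$-algebra with an extension of $\varphi$ \emph{admissible} if, for $k\ge1$, the equation $\varphi y=q^ky$ has no non-zero solution in it. The ring $\cG$ has this property because $\sigma_q$ is an isometry. So does $K_q((z))$ with $z\mapsto z^q$, as one sees from the lowest term.

A \emph{solution} is an element $P$ of $\cU$ with coefficients in an admissible algebra, with constant term $1$, and with $\varphi P=GP$.

\begin{lemma}\label{dichotomy}
For each $\ell\in\cK\otimes\cU^\vee$ one of the following holds.
\begin{enumerate}
\item[(a)] There are $r_0,\dots,r_N\in\cK$ with $\sum_jr_j\varphi^j(\ell(P))=1$ for every solution $P$.
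\item[(b)] $\ell(P)=0$ for every solution $P$.
\end{enumerate}
In particular, a form which kills one solution kills all solutions.
\end{lemma}

\begin{proof}
Put $\Phi\ell:=\varphi(\ell)\circ G$, so that $(\Phi\ell)(P)=\varphi(\ell(P))$. As $\Phi$ does not raise the degree, the $\cK$-span $W$ of the $\Phi^j\ell$ has finite dimension. If $W$ contains the form which takes the constant term, we get (a).

Otherwise, let $W_k\subseteq W$ consist of the forms of degree at most $k$, so that $W_0=0$. The degree $k$ parts of the elements of $W_k$ form a $\varphi$-stable subspace of $\cK\otimes\cU_k^\vee$. By Lemma \ref{echelon}, $W_k$ is spanned by $W_{k-1}$ and by forms $\ell'$ with $\Phi\ell'\equiv q^k\ell'$ modulo $W_{k-1}$. If $W_{k-1}$ kills $P$, then $\varphi(\ell'(P))=q^k\ell'(P)$, so $\ell'(P)=0$. By induction $W$ kills $P$.
\end{proof}

\subsection{Stratification}\label{strat}
Let $C\subseteq\Gm^n$ be a coset with $C^\circ\ne\emptyset$. Choose the basepoint $\eta$ in $C^\circ$, and identify $C$ with $\Gm^d$ by translating by $\eta^{-1}$ and choosing coordinates. The entries of $G$ then restrict to elements of a ring $R$ as in \S3, whose set of points is $C^\circ$. Let $\cK$ be its fraction field. By (\ref{difference}), $t\mapsto P(t)$ is a solution with coefficients in $\cG$. Since $P$ is group-like,
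$$
\cS:=\{\ell(P):\ell\in\cK\otimes\cU^\vee\}
$$
is a subring of $\cG$. It is stable under $\varphi$, and by Lemma \ref{transport} it contains the functions $t\mapsto I(u(t))$. The next proof follows the standard theory of Picard--Vessiot rings \cite{PS}.

\begin{lemma}\label{casoratian}
If $y_1,\dots,y_s\in\cS$ are linearly independent over $K_q$, then so are their values at every $t$ outside a thin subset of $C^\circ$.
\end{lemma}

\begin{proof}
If $0\ne y\in\cS$, Lemma \ref{dichotomy} gives $r_j\in\cK$ with
\begin{equation}\label{unit}
\sum_jr_j\varphi^jy=1 .
\end{equation}
So $y$ has no zeros outside a thin set. In particular, $\cS$ is a domain.

Let $h=y'/y$ be a non-zero $\varphi$-invariant element of its fraction field. Multiplying (\ref{unit}) by $h$ gives $h=\sum r_j\varphi^jy'\in\cS$. Now (\ref{unit}) for $h$ itself shows that $h\in\cK$. By Lemma \ref{constants} with $J=0$, we get $h\in K_q$.

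Suppose that $\det(\varphi^{j-1}y_i)_{1\le i,j\le s}=0$. Then the vector $(y_i)$ and its images under the powers of $\varphi$ span a proper $\varphi$-stable subspace. By Lemma \ref{echelon} this subspace is defined over $K_q$, contrary to the independence of the $y_i$. So the determinant is a non-zero element of $\cS$, and has no zeros outside a thin set. A $K_q$-linear relation between the $y_i(t)$ would make it vanish at $t$.
\end{proof}

\begin{proposition}\label{strata}
Fix $n$, $w$ and a finite extension $E\subset K$ of $\Q_p$. Then $X(\mu)$ is a finite union of sets $\Sigma$, called strata, with two properties.
\begin{enumerate}
\item[(i)] $\Sigma$ is obtained from some non-empty $C^\circ$ by removing finitely many cosets properly contained in $C$.
\item[(ii)] The space of $E$-linear relations between the $I(u(t))$, $|u|\le w$, is the same for all $t\in\Sigma$.
\end{enumerate}
\end{proposition}

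\begin{proof}
We cover each $C^\circ$ by strata, by induction on $\dim C$. Take $q$ with $E\subseteq K_q$. Apply Lemma \ref{casoratian} to a basis of the $K_q$-span in $\cS$ of the functions $I(u(t))$, $|u|\le w$. Outside finitely many proper cosets, the relations between the values are then exactly the relations in $\cS$. This gives one stratum, and induction applies to the removed cosets.
\end{proof}

\section{Restriction to curves}

\subsection{The formal solution}\label{formal}
Let $\eta\in X(\mu)$, let $\lambda:\Gm\to\Gm^n$ be a non-trivial cocharacter, and put $\gamma(z):=\eta\lambda(z)$. Then $\gamma(1)=\eta$ and $\gamma(z^q)=\gamma(z)^q$. Write
$$
\gamma^*\omega=r_0\frac{dz}{z}+\sum_c r_c\frac{dz}{z-c}=\Omega(z)\frac{dz}{z}.
$$
Here $c$ runs over finitely many roots of unity, whose orders may be divisible by $p$. The residues $r_0,r_c\in\cU_1$ are rational. The coefficients of $\Omega$ lie in $O_q[[z]][1/p]$, and $\Omega(0)=r_0$. With $\theta:=z\,d/dz$, let $L\in\cU\otimes K_q[[z]]$ be defined by
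$$
\theta L=\Omega L-Lr_0,\qquad L(0)=1 .
$$
Let $\cN\subseteq\cU$ be the closed graded $\Q$-subalgebra generated by the elements $\operatorname{ad}(r_0)^jr_c$, $j\ge0$.

\begin{lemma}\label{N}
(i) If $\zeta\in\mu$ and $\gamma(\zeta)\in X$, then $P^{\m}(\gamma(\zeta))\in\cN\otimes\cH$.

(ii) A form $\ell\in K_q\otimes\cU^\vee$ kills $L$ if and only if it kills $\cN$.
\end{lemma}

\begin{proof}
The map $\gamma$ sends $\Gm$ minus the points $c$ into $X$. It induces the homomorphism $e_0\mapsto r_0$, $e_c\mapsto r_c$ from the completed free algebra on $e_0$ and the $e_c$ to $\cU$. Let $\cN'$ be the subalgebra generated by the $\operatorname{ad}(e_0)^je_c$. By Lazard elimination, the free algebra is $\prod_j\cN'e_0^j$, and $\cN'$ contains every group-like series in which $e_0$ has coefficient $0$.

The motivic series of the path from $1$ to $\zeta$ is such a series, because the motivic logarithm of $\zeta$ is $0$. Its coefficients lie in the Hopf algebra of mixed Tate motives over $\overline{\Q}$, which contains $\cH$. Its image is $P^{\m}(\gamma(\zeta))$, so (i) follows from Lemma \ref{transport}.

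The generating series of iterated integrals from the tangential basepoint at $0$ is $L'z^{e_0}$, where $L'$ lies in $\cN'$ and maps to $L$. These iterated integrals are linearly independent over the constants \cite{Chen}. A form on $\cN'$ which kills $L'$, extended by zero on the $\cN'e_0^j$ with $j>0$, kills $L'z^{e_0}$. It is therefore zero. This gives (ii).
\end{proof}

\subsection{From values to formal identities}

\begin{proposition}\label{curve}
Let $\ell\in K_q\otimes\cU^\vee$. If $\ell(P(\gamma(\zeta)))=0$ for all but finitely many $\zeta\in\mu$, then $\ell$ kills $\cN$.
\end{proposition}

\begin{proof}
Write $G(z)$ for $G(\gamma(z))$. Its entries lie in a ring $R$ as in \S3, with $d=1$. The ring $R^\circ$ embeds in the $p$-adic completion of $O_q((z))$, so these entries have two-sided Laurent expansions. By (\ref{horizontal}),
\begin{equation}\label{theta}
\theta G=q\,\Omega(z^q)\,G-G\,\Omega(z).
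\end{equation}
Let $G_j$ be the part of $G$ which raises the degree by $j$. Then $G_0$ is constant, and (\ref{theta}) expresses $\theta G_j$ in terms of $G_{j-1}$. By induction no negative powers of $z$ occur in $G$. So the entries of $G$ lie in the $\varphi$-stable domain $R\cap K_q[[z]]$. Both $\cG$ and $K_q((z))$ are admissible algebras over its fraction field.

Setting $z=0$ in (\ref{theta}) gives $qr_0G(0)=G(0)r_0$. It follows that the operators $G(z)L(z)$ and $L(z^q)G(0)$ both satisfy
$$
\theta Z=q\,\Omega(z^q)Z-Zr_0,\qquad Z(0)=G(0).
$$
They are equal. Indeed, the lowest coefficient $Z_m$ of their difference would satisfy $mZ_m=qr_0Z_m-Z_mr_0$ with $m>0$, and $r_0$ raises the degree.

Since $q^k\ne1$ for $k\geq1$, there is a unique $v\in\cU\otimes K_q$ with constant term $1$ and $G(0)v=v$. Then $L(z^q)v=G(z)L(z)v$, so $L(z)v$ is a solution with coefficients in $K_q((z))$. The function $\zeta\mapsto P(\gamma(\zeta))$ is a solution with coefficients in $\cG$. By Lemma \ref{dichotomy}, the two are killed by the same forms.

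By Lemma \ref{N}(i), every form which kills $\cN$ kills the second solution. So it kills $L(z)v$, and in particular $v$. Hence $v$ is a unit of $\cN\otimes K_q$. Finally $\ell(L(z)v)=0$. By Lemma \ref{N}(ii), $\ell$ kills $(\cN\otimes K_q)v=\cN\otimes K_q$.
\end{proof}

\begin{corollary}\label{key}
Let $\Sigma$ be a stratum, with coset $C=\eta T$ and $\eta\in C^\circ$. Let $c$ be an $E$-linear combination of words with $\langle c,Y(t)\rangle=0$ on $\Sigma$. Let $\lambda$ be a non-trivial cocharacter of $T$ such that $\gamma(\mu)$ meets $\Sigma$. Then
\begin{equation}\label{formalrelation}
\langle c,\rho(\nu)Y(\eta)\rangle=0\qquad\text{for all }\nu\in\cN .
\end{equation}
Moreover, if $c'$ is the part of $c$ of highest weight, then $\langle c',\rho(L(z))\emptyset\rangle=0$. The condition on $\lambda$ holds outside finitely many sublattices of smaller rank.
\end{corollary}

\begin{proof}
The preimage of a coset under $\gamma$ is finite or everything, so $\gamma(\zeta)\in\Sigma$ for all but finitely many $\zeta\in\mu$. Take $q$ with $E\subseteq K_q$. By Lemma \ref{transport}, Proposition \ref{curve} applies to $\ell=\langle c,\rho(\cdot)Y(\eta)\rangle$. This gives (\ref{formalrelation}).

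Let $c'$ have weight $k$. For $\nu$ of degree $k$, the left side of (\ref{formalrelation}) is $\langle c',\rho(\nu)\emptyset\rangle$. For $\nu$ of any other degree the latter expression is trivially zero. The second assertion now follows from Lemma \ref{N}(ii).

If $\gamma(\mu)$ misses $\Sigma$, then $\gamma$ maps into one of the removed cosets. In that case $\lambda$ is a cocharacter of the corresponding proper subtorus.
\end{proof}

\section{Computation of the leading term}

\subsection{Expansion in the large letters}
We keep the notation of \S\ref{formal}, and write
$$
\rho(L(z))\emptyset=\sum_uF_u(z)\,u .
$$
Thus $F_\emptyset=1$ and $F_u(0)=0$ for $u\ne\emptyset$. On the curve each non-zero letter becomes a monomial $\alpha z^e$. We call it \emph{large} if $e<0$ and \emph{constant} if $e=0$.

Let $J_x(v)$ denote the complex regularized iterated integral of the word $v$ from $0$ to $x$. For a polynomial $f$, and $Q(x):=\int_a^xf$, we have
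\begin{align}
\int_0^x f(x)J_x(v)\frac{dx}{x-a}&=f(a)J_x(va)+\int_0^x\frac{f(x)-f(a)}{x-a}J_x(v)\,dx,\label{rule1}\\
\int_0^x f(x)J_x(va)\,dx&=Q(x)J_x(va)-\int_0^x\frac{Q(x)}{x-a}J_x(v)\,dx.\label{rule2}
\end{align}
Let $b_1,\dots,b_r$ be the inverses of the large letters of $u$, listed with repetitions in order of occurrence. For $m\in\Z_{\ge1}^r$, replace the form of the $i$-th large letter by $x^{m_i-1}dx$. The two rules express the resulting integral, along any path from $0$ to $1$, as $\sum_vf_{m,v}J_1(v)$. Here $v$ runs over words without large letters. The $f_{m,v}$ are polynomials over $\Q$ in the remaining letters, and do not depend on the path. Put
$$
B_{uv}:=(-1)^r\sum_m b_1^{m_1}\cdots b_r^{m_r}f_{m,v}.
$$

\begin{lemma}\label{expansion}
On the curve, $F_u=\sum_vB_{uv}F_v$.
\end{lemma}

\begin{proof}
First regard the $t_i$ as independent complex variables. Fix a path and take the large letters sufficiently large. Expanding $dx/(x-a)=-\sum_{m\ge1}a^{-m}x^{m-1}dx$ gives $J_1(u)=\sum_vB_{uv}J_1(v)$. As the path varies, the vectors $(J_1(v))_v$ span the solutions of (\ref{goncharov}) for the smaller alphabet, in any bounded weight \cite{Chen}. So $B$ intertwines the connections of the two alphabets. This is an identity of power series in the inverses of the large letters, and we may restrict it to the curve.

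Now $\widetilde F:=\rho(L(z)z^{r_0})\emptyset$ solves (\ref{goncharov}) in $K_q[[z]][\log z]$. By induction on the weight, it is the only solution whose coefficient of $z^0(\log z)^0$ is $\emptyset$. The family $(\sum_vB_{uv}\widetilde F_v)_u$ is a solution with the same coefficient, since $z$ divides $B_{uv}$ when $u$ has a large letter. So it equals $\widetilde F$. Setting $\log z=0$ gives the lemma.
\end{proof}

\subsection{Non-vanishing of $F_u$}

\begin{proposition}\label{leading}
We have $F_u\ne0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $u$ has a large letter and no constant letter.
\item[(ii)] $u$ has exactly one occurrence of a large letter.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{expansion},
$$
F_u=(-1)^rb_1\cdots b_r\,(\kappa+O(z)),
$$
where $\kappa$ is the value of $f_{(1,\dots,1),\emptyset}$ at $z=0$. The rules (\ref{rule1}) and (\ref{rule2}) commute with specialization of the letters. We show that $\kappa\ne0$.

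(i) All letters which are not large specialize to $0$. Along the straight path $J_1(0^j)=0$ for $j>0$. So $\kappa$ is the iterated integral over $[0,1]$ of a sequence of forms $dx$ and $dx/x$. If $j$ forms precede the first $dx$, they contribute $(\log x)^j/j!$. The remaining integral converges, and its integrand has the constant sign $(-1)^j$.

(ii) Let $a_1\cdots a_k$ be the part of $u$ before the large letter, and put $a_0:=0$. By (\ref{rule2}), the integration against $dx$ gives
$$
\sum_{j=0}^k(-1)^{k-j}(x-a_j)J_x(a_1\cdots a_j).
$$
Constant multiples of $J_x(v)$ with $v\ne\emptyset$ keep this shape under the later integrations, so they do not contribute to $\kappa$. Modulo such terms the expression is $x\sum_jc_jJ_x(a_1\cdots a_j)$, with $(-1)^{k-j}c_j>0$. By the two rules, each later integration replaces $c_j$ by $\sum_{i\ge j}(-1)^{i-j}c_i$. This preserves the inequalities, and $\kappa$ is the final value of $c_0$.
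\end{proof}

\section{Proof of the main results}

\subsection{Relations of bounded length}

\begin{theorem}\label{main}
For all $w,m\geq1$ there is a level $M_0=M_0(p,w,m)$ with the following property. Let $\xi=\sum_{i=1}^mc_iI^{\m}(u_i)$, where $c_i\in\Q$ and the $u_i$ are words in $\{0\}\cup\mu$ of weight at most $w$. If $\per\xi=0$, then
$$
\xi=\sum_j\kappa_j\xi_j,\qquad\text{with }\ \xi_j\in\cH,\quad\kappa_j\in\cH_{M_0},\quad\per\kappa_j=0 .
$$
If $\xi$ is homogeneous, the $\kappa_j$ can be taken homogeneous of positive weight. In particular, if $\per$ is injective on $\cH_{M_0}$, then $\xi=0$.
\end{theorem}

\begin{proof}
For each $n\le mw$ take the strata of Proposition \ref{strata}, with $E=\Q_p$. For each stratum choose a basepoint $\eta\in C^\circ$. Let $M_0$ be the least common multiple of the orders of these finitely many points.

The distinct letters of the $u_i$ other than $0$ and $1$ form a point $t\in X(\mu)$, for some $n\le mw$. We have $\xi=\langle c,Y^{\m}(t)\rangle$ for a rational combination $c$ of words. Let $\Sigma$ be a stratum containing $t$, with coset $\eta T$. Then $\langle c,Y\rangle$ vanishes on all of $\Sigma$.

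If $t=\eta$, then $\xi\in\cH_{M_0}$ and we are done. Otherwise $t=\eta\lambda(\zeta)$ for some $\zeta\in\mu$ and some non-trivial cocharacter $\lambda$ of $T$, because finite subgroups of $\mu$ are cyclic. The curve $\gamma=\eta\lambda$ depends on $t$, but $\eta$ depends only on $\Sigma$. Let $(\nu_j)$ be a homogeneous $\Q$-basis of the algebra $\cN$ of this curve. By Lemma \ref{N}(i), $P^{\m}(t)=\sum_j\xi_j\nu_j$ with $\xi_j\in\cH$. By Lemma \ref{transport},
$$
\xi=\sum_j\kappa_j\xi_j,\qquad\kappa_j:=\langle c,\rho(\nu_j)Y^{\m}(\eta)\rangle\in\cH_{M_0},
$$
and the sum is finite. By (\ref{formalrelation}), $\per\kappa_j=0$.

If $\xi$ is homogeneous we may take $c$ homogeneous. Then the $\kappa_j$ are homogeneous, and those of weight $0$ are rational, hence zero.
\end{proof}

\subsection{Non-vanishing and linear independence}

\begin{theorem}\label{nonvanishing}
Fix $w$ and a finite extension $E\subset K$ of $\Q_p$. There is a level $M_0$ with the following property. Let $u$ be a word of weight at most $w$, with a letter outside $\{0\}\cup\mu_{M_0}$. Assume that $u$ has no letter in $\mu_{M_0}$, or that $u$ has depth at most two. Then $I(u)\ne0$. More precisely, $I(u)$ is not an $E$-linear combination of values of shorter words in $0$, $1$ and the letters of $u$.
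\end{theorem}

\begin{proof}
Take the strata for $E$, $w$ and all $n\le w$, and define $M_0$ from their basepoints as before. Let $t$ consist of the distinct letters of $u$ other than $0$ and $1$. Let $\Sigma\ni t$ be a stratum, with coset $C=\eta T$. A coordinate which is constant on $C$ takes its value in $\mu_{M_0}$. So the letters of $u$ outside $\{0\}\cup\mu_{M_0}$ are not constant on $C$.

Choose $\lambda$ as in Corollary \ref{key}, such that every coordinate which is not constant on $C$ is also not constant on the curve. Replacing $\lambda$ by $\lambda^{-1}$ if necessary, we may assume that $u$ has a large letter. If $u$ has no constant letter, Proposition \ref{leading}(i) applies. Otherwise $u$ has depth two and Proposition \ref{leading}(ii) applies. So $F_u\ne0$.

A relation as in the statement would hold on all of $\Sigma$, and its part of highest weight would be $u$. Corollary \ref{key} would then give $F_u=0$.
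\end{proof}

\begin{theorem}\label{independence}
Fix $n$, $w$ and $E$ as above. There are finitely many non-zero $e\in\Z^n$ with the following property. If $t\in\mu^n$ and $t^e\ne1$ for all of them, then the numbers $I(u)$ are linearly independent over $E$. Here $u$ runs over the words in $0,t_1,\dots,t_n$ of weight at most $w$ which do not begin with $0$, including the empty word.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the stratum whose coset is $\Gm^n$. Its complement in $\mu^n$ lies in finitely many sets $\{t^e=1\}$ with $e\ne0$. Suppose that a non-trivial relation $c$ holds on $\Sigma$, and let $c'=\sum c_uu$ be its part of highest weight.

For the words in question, the straight path integral $J_1(u)$ is a power series in $t_1^{-1},\dots,t_n^{-1}$ with rational coefficients. These series are linearly independent, since replacing $t$ by $t/x$ turns them into the iterated integrals $J_x(u)$ \cite{Chen}. So $f:=\sum c_uJ_1(u)\ne0$.

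Only finitely many monomials of $f$ are minimal for divisibility. Choose $\lambda$ as in Corollary \ref{key}, such that all the $t_i$ are large and these monomials have distinct degrees in $z$. Then $f(\gamma(z))\ne0$. For our words only $v=\emptyset$ occurs in Lemma \ref{expansion}, so $f(\gamma(z))=\sum c_uF_u$. This contradicts Corollary \ref{key}.
\end{proof}

\subsection{The coefficients of frobenius}
Let $\tau$ be the automorphism of $U$ which multiplies functions of weight $k$ by $p^k$. Since Coleman paths are frobenius-invariant, frobenius sends the canonical path to $g\cdot\emptyset$, where
$$
g:=\pi\cdot\tau(\sigma^{-1}\pi)^{-1}\in U(K);
$$
compare \cite{Fu,Ya}. The numbers computed in \cite{U1,U2} are the $I^{\m}(u)(g)$, up to reversing the words and rotating the letters. For instance, $I^{\m}(a)(g)=\log(1-a)-p\log(1-\sigma^{-1}a)$ for $1\ne a\in\mu$, as in \cite[\S4.3]{U1}.

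\begin{corollary}\label{frobenius}
Theorem \ref{main} and the non-vanishing assertion of Theorem \ref{nonvanishing} remain true when $\per$ is replaced by evaluation at $g$.
\end{corollary}

\begin{proof}
The automorphism $\sigma$ acts on $A$, compatibly with $\per$, by raising the letters to the $p$-th power. So evaluation at $g$ is $\per\circ\,\Theta$, where $\Theta$ is the convolution of the identity with the composite of $\tau$, $\sigma^{-1}$ and the antipode. The graded algebra endomorphism $\Theta$ preserves each $A_M$ and $\cH_M$. On indecomposables of weight $k\geq 1$ it induces the bijection $1-p^k\sigma^{-1}$. Hence it is an automorphism of $A_M$ and of $\cH_M$.

By the coproduct formula \cite{G2}, $\Theta I^{\m}(u)$ is a rational combination of motivic values of weight $|u|$, whose number is bounded in terms of $|u|$. The first assertion follows by applying Theorem \ref{main} to $\Theta\xi$ and then applying $\Theta^{-1}$.

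Let $M_1$ be the level so obtained for $w$ and $m=1$, and put $E:=\Q_p(\mu_{M_1})$. Suppose that $I^{\m}(u)(g)=0$. Then $I^{\m}(u)$ lies in the ideal generated by the elements of positive weight of $A_{M_1}$. So it vanishes on the kernel of $U\to U_{M_1}$. The image of $\pi$ in $U_{M_1}$ is an $E$-valued point, and we lift it to $h\in U(E)$. Then
$$
0=I^{\m}(u)(h^{-1}\pi)=\langle u,h^{-1}\cdot\pi\cdot\emptyset\rangle .
$$
The right side is $I(u)$ plus an $E$-linear combination of values of shorter words. Now apply Theorem \ref{nonvanishing} with this $E$.
\end{proof}

\subsection{Valuations}
The trace argument below comes from Sinnott's proof \cite{Si} of Washington's theorem on class numbers in cyclotomic towers.

\begin{theorem}\label{valuations}
Let $S$ be a finite set of primes different from $p$. Let $\mu_S\subset\mu$ consist of the roots of unity whose order is supported on $S$. For each $w$, the non-zero numbers $I(u)$, with $|u|\le w$ and letters in $\{0\}\cup\mu_S$, have valuation bounded above.
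\end{theorem}

\begin{proof}
We first show that the zeros in $\mu_S^d$ of a non-zero Laurent polynomial $f$ over $\Fb$ form a thin set. Choose a finite field $k$ containing the coefficients of $f$ and the $l^2$-th roots of unity for $l\in S$. The finite subextensions of $k(\mu_S)/k$ have degree prime to $p$, so there is a normalized trace $k(\mu_S)\to k$. It kills every $\zeta\in\mu_S\setminus k$, because some automorphism multiplies $\zeta$ by an element of $k\setminus\{1\}$. If $f(z)=0$, divide by a monomial $z^e$ of $f$ and take the trace. We find that $z^{e'-e}\in k$ for another monomial $z^{e'}$ of $f$. These conditions define a thin set.

Now fix a word $u$ in the symbols of $X$. We bound the valuation of the non-zero $I(u(t))$ on $C^\circ\cap\mu_S^n$ by induction on $\dim C$. We may take $\eta$ in this set, and we use the notation of \S\ref{strat}. It suffices to find a bound outside a thin set. Let $y\in\cS$ be the function $I(u(t))$. If $y=0$ there is nothing to prove.

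Otherwise, clearing denominators in (\ref{unit}) gives $r=\sum_jr_j\varphi^jy$, with $r,r_j\in R^\circ$ and $r\ne0$. Hence $|y(t)|\ge|r(t)|$ outside a thin set. Write $r=p^ar'$, where $r'\in R^\circ$ has non-zero reduction. By the first paragraph, $|r(t)|=|p|^a$ for $t\in C^\circ\cap\mu_S^n$ outside a thin set.
\end{proof}

\end{document}
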